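# Which Modalities for Recursion Can Be Silent?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A modality for guarded recursion is *silent* if it leaves no trace in programs, so that the compiler has to discover where to use it. We determine the cost of this task for the delay modality, the constant modality and time warps. With the delay, and with the constant modality on function arguments, types can be inferred in polynomial time. This already covers acausal functions such as `take`. With an unrestricted constant modality we obtain a system that types the erasure of every term of the guarded λ-calculus, and whose typability problem is NP-complete. With Guatto's time warps, typability is undecidable, even for first-order stream equations. In fact, no decidable class of productive programs contains all the programs typable with time warps.

## 1 Introduction

Since the work of Nakano [12], type systems have used a delay modality $\bullet$ to certify that programs on infinite data are productive. Most of them ask the programmer to mark where the modality is introduced and eliminated. Severi [15] showed that the marks can be dispensed with. Her calculus $\lambda^\bullet_\to$ types ordinary λ-terms and has a complete inference algorithm, which runs in exponential time.

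The delay alone rejects some very simple programs. One example is the function that looks up an element of a stream:
$$\mathsf{get}\ 0\ xs=\mathsf{fst}\ xs\qquad\qquad \mathsf{get}\ (n+1)\ xs=\mathsf{get}\ n\ (\mathsf{snd}\ xs).$$
The guarded λ-calculus $\mathsf g\lambda$ of Clouston, Bizjak, Grathwohl and Birkedal [5] handles such acausal functions with a *constant* modality $\blacksquare$, which says that all the data is available at once. Guatto's calculus Core $\lambda^*$ [9] generalises both modalities to *time warps*, which are arbitrary monotone changes of the time scale. Both calculi rely on annotations.

How much of this expressive power can a compiler recover by itself? Severi asks how to make inference feasible, and how to extend her system to type $\mathsf{get}$ and $\mathsf{take}$. Clouston et al. list the inference of their annotations as further work [5, Section 5.2]. Guatto's algorithm checks terms whose binder types and warps are written out, and to our knowledge it was not known whether these can be inferred.

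We study these questions in one calculus $\lambda^{\mathsf W}$, parametrised by a monoid $\mathsf W$ of warps, all of them silent.

### 1.1 Outline

Section 2 defines $\lambda^{\mathsf W}$ and Section 3 proves that typable programs are productive. Section 4 relates it to the three calculi above. Section 5 gives the inference algorithms and a lower bound, and Section 6 proves undecidability. Sections 7 and 8 cover related work and open problems.

### 1.2 Contribution

1. **Time warps cannot be silent.** Typability of unannotated programs in Core $\lambda^*$ is undecidable. Passing to a more liberal system does not help: every sound and terminating productivity checker rejects some program that Core $\lambda^*$ types (Corollary 6.2).
2. **The constant modality can be silent.** The instance $\lambda^{\mathsf G}$ contains $\lambda^\bullet_\to$ and the erasure of all of $\mathsf g\lambda$, with arbitrary guarded recursive types. Its typability problem is NP-complete (Theorems 4.2, 5.3 and 5.5).
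3. **Inference can be feasible.** A fragment of $\lambda^{\mathsf G}$ has polynomial-time inference (Theorem 5.4). It types $\mathsf{get}$ and $\mathsf{take}$, and it contains every derivation of $\lambda^\bullet_\to$ that avoids the type $\bullet^\infty$ of divergent programs.

## 2 The Typed Lambda Calculus with Silent Warps

### 2.1 Syntax

Following [9], a *warp* is a monotone map $p$ on $\mathbb N\cup\{\omega\}$ with $p(0)=0$ and $p(\omega)=\sup_{n<\omega}p(n)$. Warps are ordered pointwise. We specify them by their values at positive integers $n$:
$$\mathrm{id}(n)=n,\quad \underline0(n)=0,\quad \underline1(n)=1,\quad \bullet(n)=n-1,\quad {\uparrow}(n)=n+1,\quad \blacksquare(n)=\omega .$$
Note that $\bullet\circ{\uparrow}=\mathrm{id}$, that ${\uparrow}\circ\bullet\le\mathrm{id}$, and that $\bullet\circ\blacksquare=\blacksquare$.

By a *monoid* we mean a set of warps that contains $\mathrm{id}$ and $\bullet$ and is closed under composition. We use four monoids $\mathsf L\subset\mathsf G\subset\mathsf R\subset\mathsf U$.

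- $\mathsf L$ consists of the powers $\bullet^a$, for $a\in\mathbb N$.
- $\mathsf G$ consists of $\underline0$ and the warps $\bullet^a$, $\blacksquare\circ\bullet^a$ and $\underline1\circ\bullet^a$.
- $\mathsf R$ consists of the *regular* warps [8], which are eventually constant or eventually of the form $n\mapsto n+k$ with $k\in\mathbb Z$.
- $\mathsf U$ consists of the *ultimately periodic* warps: for some $a\ge1$ and $b\ge0$, we have $p(n+a)=p(n)+b$ for all large $n$.

Expressions are defined inductively, and *types* and their *cores* coinductively:
$$e::=x\mid \mathsf k\mid\lambda x.e\mid e\,e\qquad\quad s,t,u::=pA\qquad\quad A,B::=\mathsf{Nat}\mid\mathsf{Void}\mid t\times t\mid t+t\mid t\to t .$$
Thus a core is a tree whose edges are labelled by warps. We write $A$ for $\mathrm{id}\,A$ and $\langle e_1,e_2\rangle$ for $\mathsf{pair}\ e_1\,e_2$.

**Definition 2.1 (Types).** We admit only trees that have finitely many distinct subtrees and are *guarded*: on each infinite path, all but finitely many labels are $\le\mathrm{id}$, and infinitely many are $\le\bullet$. A type is *total* if every warp $p$ in it satisfies $p(\omega)=\omega$.

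The core of streams is $S=\mathsf{Nat}\times\bullet S$. An inhabitant of $pS$ provides its first $p(n)$ elements at time $n$.

Warps act on types by $p\cdot(qA)=(q\circ p)A$, and on contexts pointwise.

**Definition 2.2 (Comparison of Types).** The *constant* cores are defined inductively. $\mathsf{Nat}$ and $\mathsf{Void}$ are constant. A product, sum or arrow is constant if, for each of its two components $pB$, either $p$ is constant on positive times, or $p=\mathrm{id}$ and $B$ is constant.

We write $pA\le qA$ if $q\le p$, or if $A$ is constant and $q\le\blacksquare\circ p$. We write $\Gamma\le\Delta$ if for each $x:t$ in $\Delta$ there is some $x:s$ in $\Gamma$ with $s\le t$.

This relation is a preorder and is preserved by $p\cdot(-)$. It relates only types with the same core.

### 2.2 Operational Semantics

Let $\bar n$ be the numeral $\mathsf{succ}^n\,0$. Evaluation is call-by-name, with the rules
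$$\begin{array}{lll}
(\lambda x.e)\,a\longrightarrow e[a/x] & \mathsf{fst}\langle a,b\rangle\longrightarrow a & \mathsf{snd}\langle a,b\rangle\longrightarrow b\\
\mathsf{fix}\,f\longrightarrow f\,(\mathsf{fix}\,f) & \mathsf{case}\,(\mathsf{inl}\,a)\,f\,g\longrightarrow f\,a & \mathsf{case}\,(\mathsf{inr}\,a)\,f\,g\longrightarrow g\,a\\
\mathsf{natrec}\,a\,f\,0\longrightarrow a & \mathsf{natrec}\,a\,f\,\overline{n+1}\longrightarrow f\,\bar n\,(\mathsf{natrec}\,a\,f\,\bar n)
\end{array}$$
closed under the contexts
$$E::=[\,]\mid E\,e\mid\mathsf{fst}\,E\mid\mathsf{snd}\,E\mid\mathsf{succ}\,E\mid\mathsf{case}\,E\,e\,e\mid\mathsf{natrec}\,e\,e\,E .$$
It is deterministic. The *values* are numerals, pairs, injections and *functions*, where a function is an abstraction or a constant that lacks some of its arguments.

**Definition 2.3 (Productivity).** Coinductively, a closed expression is *productive* if it evaluates to a value and, when this value is a pair or an injection, its components are productive.

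### 2.3 Type System

The constants have the following cores, where $p\ge\mathrm{id}$.
$$\begin{array}{ll}
0:\mathsf{Nat}\qquad \mathsf{succ}:\mathsf{Nat}\to\mathsf{Nat} & \mathsf{natrec}:t\to(\mathsf{Nat}\to t\to t)\to\mathsf{Nat}\to t\\
\mathsf{pair}:s\to t\to s\times t & \mathsf{fst}:p(s\times t)\to s\qquad \mathsf{snd}:p(s\times t)\to t\\
\mathsf{inl}:s\to s+t\qquad\mathsf{inr}:t\to s+t & \mathsf{case}:p(s+t)\to(p\cdot s\to u)\to(p\cdot t\to u)\to u\\
\mathsf{abort}:\mathsf{Void}\to t & \mathsf{fix}:(s\to t)\to t\quad\text{provided }\bullet\cdot t\le s
\end{array}$$
Write $s'\sim_n s$ if $s'$ and $\bullet^n\cdot s$ have the same core and their outermost warps agree at all times greater than $n$. The system $\lambda^{\mathsf W}$ has the following rules, with all warps taken from $\mathsf W$.
$$\frac{x:t\in\Gamma}{\Gamma\vdash x:t}\ [\text{axiom}]\qquad
\frac{\mathsf k:A}{\Gamma\vdash\mathsf k:A}\ [\text{const}]\qquad
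\frac{\Delta\vdash e:s\quad\Gamma\le p\cdot\Delta\quad p\cdot s\le t}{\Gamma\vdash e:t}\ [\text{warp}]$$
$$\frac{\Gamma,x:s'\vdash e:\bullet^n\cdot t\quad s'\sim_n s}{\Gamma\vdash\lambda x.e:\bullet^n(s\to t)}\ [{\to}\text I]\qquad
\frac{\Gamma\vdash e_1:p(s\to t)\quad\Gamma\vdash e_2:p\cdot s}{\Gamma\vdash e_1e_2:p\cdot t}\ [{\to}\text E]$$
The arrow rules generalise Severi's, and [warp] is a silent form of Guatto's warping rule. For $p=\mathrm{id}$ it gives weakening and subsumption. A declaration $x:\blacksquare A$ can be kept across any use of [warp], since $\blacksquare A\le p\cdot\blacksquare A$.

A closed expression $e$ is *typable* if $\vdash e:t$ for some total type $t$.

**Definition 2.4 (Light Derivations).** A derivation of $\lambda^{\mathsf G}$ is *light* if:

1. its warps have the form $\bullet^a$ or $\blacksquare\circ\bullet^a$;
2. inside cores, the second form labels only left components of arrows;
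3. it does not use the clause of $\le$ for constant cores.

### 2.4 Examples of Typable Expressions

The following two programs are untypable in $\lambda^\bullet_\to$ as functions on streams of numbers [15]:
$$\mathsf{get}=\mathsf{natrec}\ \mathsf{fst}\ (\lambda xyz.\,y\,(\mathsf{snd}\,z)),$$
$$\mathsf{take}=\mathsf{natrec}\ (\lambda z.\,\mathsf{nil})\ (\lambda xyz.\,\mathsf{consl}\,(\mathsf{fst}\,z)\,(y\,(\mathsf{snd}\,z))).$$
We code finite lists by numbers, so that $\mathsf{nil}=0$ and $\mathsf{consl}$ is primitive recursive. Both programs have light derivations of the type $\mathsf{Nat}\to\blacksquare S\to\mathsf{Nat}$. Indeed, warping $z:S\vdash\mathsf{snd}\,z:\bullet S$ by $\blacksquare$ gives $z:\blacksquare S\vdash\mathsf{snd}\,z:\blacksquare S$, so $\mathsf{natrec}$ can be used at $t=\blacksquare S\to\mathsf{Nat}$.

In the same way, the acausal function $\mathsf{fix}\,(\lambda fx.\langle\mathsf{fst}\,x,f(\mathsf{snd}(\mathsf{snd}\,x))\rangle)$ has type $\blacksquare S\to S$.

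## 3 Properties of Typable Expressions

### 3.1 Productivity

We extend the indexed interpretations of [12, 15] to warps. The argument does not go through subject reduction, which we do not claim.

**Definition 3.1 (Type Interpretation).** Let $[A]_0$ be the set of all closed expressions. Put $[A]_\omega=\bigcap_{n<\omega}[A]_n$ and $[pA]_n=[A]_{p(n)}$. For $0<n<\omega$:

- $[\mathsf{Void}]_n$ is empty, and $e\in[\mathsf{Nat}]_n$ iff $e$ evaluates to a numeral.
- $e\in[s\times t]_n$ iff $e$ evaluates to a pair, $\mathsf{fst}\,e\in[s]_n$ and $\mathsf{snd}\,e\in[t]_n$.
- $e\in[s+t]_n$ iff $e$ evaluates to $\mathsf{inl}\,a$ with $a\in[s]_n$, or to $\mathsf{inr}\,a$ with $a\in[t]_n$.
- $e\in[s\to t]_n$ iff $e$ evaluates to a function and $e\,a\in[t]_m$ for all $m\le n$ and $a\in[s]_m$.

The *lax* interpretation omits the condition that $e$ evaluates to a pair.

This recursion is well founded. The set $[A]_n$ depends on sets $[B]_m$, where $pB$ is a component of $A$, $m$ is finite and $0<m\le p(n)$. An infinite chain of dependencies would follow an infinite path of $A$. By guardedness, its indices would eventually never increase, and would decrease infinitely often.

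**Lemma 3.2.** In both interpretations:

1. If $m\le n$ then $[t]_n\subseteq[t]_m$.
2. $[p\cdot t]_n=[t]_{p(n)}$, and $[t]_\omega=\bigcap_{n<\omega}[t]_n$.
3. If $e\longrightarrow e'$, then $e\in[t]_n$ iff $e'\in[t]_n$.
4. If $s\le t$ then $[s]_n\subseteq[t]_n$.

*Proof.* Items 1 and 3 follow by induction along the recursion above. Item 2 follows from the definitions, item 1 and $p(\omega)=\sup_n p(n)$. For item 4, an induction on constant cores $A$ shows that $[A]_n=[A]_1$ for all $n\ge1$. Since $q\le\blacksquare\circ p$ says that $q(n)=0$ whenever $p(n)=0$, this settles the second clause of $\le$. The first clause follows from item 1. ∎

A judgement $\Gamma\vdash e:t$ is *valid* if, for all $n\le\omega$, we have $e\rho\in[t]_n$ whenever $\rho(x)\in[s]_n$ for every $x:s$ in $\Gamma$.

**Theorem 3.3 (Soundness).** In both interpretations, every typing rule preserves validity.

The proof is in Appendix A.

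**Theorem 3.4 (Productivity).** For every monoid $\mathsf W$, the typable expressions of $\lambda^{\mathsf W}$ are productive.

*Proof.* By soundness, a typable expression lies in $[A]_\omega$ for some total core $A$. Every member of such a set evaluates to a value of the shape prescribed by $A$. If that value is a pair or an injection, Lemma 3.2 puts each of its components in $[pB]_\omega=[B]_\omega$, where $pB$ is the corresponding component of $A$. The result follows by coinduction. ∎

### 3.2 Detecting Unproductive Programs

Our lower bounds use programs that are *simply typed*. Their types carry no warps and are built by $\times$ and $\to$ from $\mathsf{Nat}$ and $S=\mathsf{Nat}\times S$, with unrestricted $\mathsf{fix}$.

We interpret these programs in the usual Scott model. Here $\mathsf{Nat}$ is the flat domain $\mathbb N_\bot$, $S$ is the domain of sequences over $\mathbb N_\bot$, and $\mathsf{fix}$ is the least fixed point. Reduction preserves simple types and denotations. Hence a number that denotes $\bot$, or a stream with an entry $\bot$, is not productive.

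## 4 Formal Comparison with Other Type Systems

The types of the three calculi are translated in the same way. To obtain $\ulcorner\tau\urcorner$, unfold the recursive types in $\tau$, read each modality as the action of its warp, and replace type variables and the unit type by $\mathsf{Nat}$. The empty type becomes $\mathsf{Void}$, and the infinite sequence of delays $\bullet^\infty$ becomes $\underline0\,\mathsf{Nat}$.

### 4.1 Embedding the Type System by Severi

**Lemma 4.1 (Embedding $\lambda^\bullet_\to$).** Every derivation of $\lambda^\bullet_\to$ translates to one of $\lambda^{\mathsf G}$. An expression of $\lambda^\bullet_\to$ has a derivation without $\bullet^\infty$ iff it has a derivation in $\lambda^{\mathsf L}$. Derivations of $\lambda^{\mathsf L}$ are light.

*Proof.* Each rule of $\lambda^\bullet_\to$ translates to an instance of one of ours, and only $\bullet^\infty$ produces a warp outside $\mathsf L$. In $\mathsf L$, both clauses of $\le$ say that $\bullet^aA\le\bullet^bA$ iff $a\le b$, which proves the last claim.

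Conversely, take a derivation of $\lambda^{\mathsf L}$ and replace sums and $\mathsf{Void}$ by $\mathsf{Nat}$. In $\mathsf L$, the condition $s'\sim_n s$ means $s'=\bullet^n\cdot s$, and $p\ge\mathrm{id}$ means $p=\mathrm{id}$. So the only extra rule is [warp], and it is admissible by the Weakening, Delay and Substitution Lemmas of [15]. ∎

### 4.2 Embedding the Guarded λ-Calculus

In $\mathsf g\lambda$ [5], recursion variables occur under the delay $\blacktriangleright$, and $\blacksquare$ applies only to closed types. The translations of its types are therefore guarded. A type is *constant* in their sense if every $\blacktriangleright$ in it lies under a $\blacksquare$.

Besides the simply typed constructs and $\mathsf{fold}$ and $\mathsf{unfold}$, the calculus has the following.

- $\mathsf{next}$ takes $\tau$ to ${\blacktriangleright}\tau$, and $\mathsf{unbox}$ takes $\blacksquare\tau$ to $\tau$.
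- $\circledast$ takes ${\blacktriangleright}(\sigma\to\tau)$ and ${\blacktriangleright}\sigma$ to ${\blacktriangleright}\tau$.
- Suppose $\vec y:\vec\gamma\vdash M:\tau$ with $\vec\gamma$ constant, and let $\vec N$ have types $\vec\gamma$. Then $\mathsf{box}[\vec y\leftarrow\vec N].M$ has type $\blacksquare\tau$. Under the same conditions, $\mathsf{prev}$ takes ${\blacktriangleright}\tau$ to $\tau$, and $\mathsf{box}^+$ takes $\sigma+\tau$ to $\blacksquare\sigma+\blacksquare\tau$.

The erasure $|M|$ deletes $\mathsf{fold}$, $\mathsf{unfold}$, $\mathsf{next}$, $\mathsf{unbox}$, $\mathsf{box}$ and $\mathsf{prev}$, and carries out the explicit substitutions. It reads $\circledast$ as application, the unit value as $0$, and $\mathsf{box}^+$ as the identity $\mathsf{case}\,(-)\ \mathsf{inl}\ \mathsf{inr}$.

**Theorem 4.2 (Embedding $\mathsf g\lambda$).** If $\vec x:\vec\sigma\vdash M:\tau$ in $\mathsf g\lambda$, and $\Gamma\vdash a_i:\ulcorner\sigma_i\urcorner$ in $\lambda^{\mathsf G}$ for each $i$, then $\Gamma\vdash|M|[\vec a/\vec x]:\ulcorner\tau\urcorner$ in $\lambda^{\mathsf G}$.

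*Proof.* By induction on $M$. The simply typed constructs, $\mathsf{fold}$ and $\mathsf{unfold}$ are immediate. For $\mathsf{next}$ and $\mathsf{unbox}$ we use $\blacksquare\cdot t\le t\le\bullet\cdot t$, and $\circledast$ is [→E] with $p=\bullet$.

For the remaining cases, let $\gamma$ be a constant type. A $\mu$ in $\gamma$ that is not under a $\blacksquare$ binds no occurrence of its variable. By induction on $\gamma$, the type $\ulcorner\gamma\urcorner$ is therefore either of the form $\blacksquare\cdot t$ or a constant core. In both cases $\underline1\cdot\ulcorner\gamma\urcorner\le\ulcorner\gamma\urcorner$.

Consider $\mathsf{box}[\vec y\leftarrow\vec N].M'$ with $M':\tau'$, and put $b_j=|N_j|[\vec a/\vec x]$. The induction hypothesis gives $\Gamma\vdash b_j:\ulcorner\gamma_j\urcorner$. Warping by $\underline1$ gives $\underline1\cdot\Gamma\vdash b_j:\ulcorner\gamma_j\urcorner$. The induction hypothesis for $M'$ now gives
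$$\underline1\cdot\Gamma\vdash|M'|[\vec b/\vec y]:\ulcorner\tau'\urcorner .$$
Since $\Gamma\le\underline1\cdot\Gamma=\blacksquare\cdot(\underline1\cdot\Gamma)$, warping by $\blacksquare$ yields the type $\blacksquare\cdot\ulcorner\tau'\urcorner$ in $\Gamma$.

For $\mathsf{prev}$, continue with $\blacksquare\cdot(\bullet\cdot t)=\blacksquare\cdot t\le t$. For $\mathsf{box}^+$, continue with $\mathsf{case}$ at $p=\blacksquare$. ∎

### 4.3 The Type System by Guatto

Core $\lambda^*$ [9] is a simply typed calculus with products, sums, streams and a modality $*_p$. We take $\mathsf{Nat}$ as its ground type, and we translate $\mathsf{Stream}\,\tau$ as the core $A=\ulcorner\tau\urcorner\times\bullet A$.

Its stream operations are typed as pairing and projection at that core. It has a rule for $\mathsf{rec}$ with premise $\Gamma,x:*_\bullet\tau\vdash e:\tau$, and a rule deriving $*_p\Gamma\vdash e\ \mathsf{by}\ p:*_p\tau$ from $\Gamma\vdash e:\tau$. It also has structural rules and subsumption on both sides of a judgement. Subtyping is the precongruence, contravariant in arguments, generated by
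$$\tau\equiv *_{\mathrm{id}}\tau,\qquad *_p{*_q}\tau\equiv *_{q\circ p}\tau,\qquad *_p(\sigma\times\tau)\equiv *_p\sigma\times *_p\tau,$$
$$\mathsf{Nat}<:*_\blacksquare\mathsf{Nat},\qquad *_p\tau<:*_q\tau\ \text{ for } q\le p .$$
The *erasure* of a term deletes types, coercions and $\mathsf{by}\ p$. It reads stream operations as pair operations, and $\mathsf{rec}\,x.e$ as $\mathsf{fix}\,(\lambda x.e)$.

**Lemma 4.3.** The erasure of a closed Core $\lambda^*$ term of type $\mathsf{Stream}\,\mathsf{Nat}$ is productive.

*Proof.* We use the lax interpretation, in which subtyping implies inclusion at every time. For the product axiom, both sides denote
$$\{e\mid\mathsf{fst}\,e\in[\ulcorner\sigma\urcorner]_{p(n)},\ \mathsf{snd}\,e\in[\ulcorner\tau\urcorner]_{p(n)}\}.$$
The other axioms follow from Lemma 3.2. The congruence rules follow from Definition 3.1, by induction on $n$ in the case of streams.

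So subsumption preserves validity, as do the structural rules. All the other rules erase to derived rules of ours. Hence the erasure lies in $[S]_\omega$.

If $e\in[S]_\omega$, then $\mathsf{fst}\,e$ evaluates to a numeral. So $e$ evaluates to a pair, whose first component evaluates to a numeral and whose second component is again in $[S]_\omega$. ∎

Call a derivation of $\lambda^{\mathsf W}$ *plain* if:

- its types are finitely built from $\mathsf{Nat}$ and $S$ by warps, products and arrows;
- it uses [→I] only with $n=0$, and [→E] only with $p=\mathrm{id}$;
- its constants are $0$, fully applied $\mathsf{pair}$, $\mathsf{fst}$ and $\mathsf{snd}$ with $p=\mathrm{id}$, and $\mathsf{fix}$ applied to an abstraction with $s=\bullet\cdot t$;
- it uses the clause of $\le$ for constant cores only at $\mathsf{Nat}$.

**Lemma 4.4.** Let $\blacksquare\in\mathsf W$. If $\vdash e:S$ has a plain derivation in $\lambda^{\mathsf W}$, then $e$ is the erasure of a Core $\lambda^*$ term of type $\mathsf{Stream}\,\mathsf{Nat}$ with warps in $\mathsf W$.

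*Proof.* Read $pA$ as $*_pA$ and $S$ as $\mathsf{Stream}\,\mathsf{Nat}$. Each use of $\le$ is then a subtyping. For the second clause, this is
$$*_p\mathsf{Nat}<:*_p{*_\blacksquare}\mathsf{Nat}\equiv *_{\blacksquare\circ p}\mathsf{Nat}<:*_q\mathsf{Nat}.$$
The rule [warp] is $\mathsf{by}$ followed by subsumption and weakening. The remaining steps are rules of Core $\lambda^*$, up to $\tau\equiv *_{\mathrm{id}}\tau$. ∎

## 5 Type Inference Algorithms

### 5.1 A Syntax-directed Type System

As in [15], we first remove the rule that is not directed by the syntax. In the last rule below, $\Delta$ declares exactly the free variables of $\lambda x.e$.
$$\frac{\Gamma(x)\le t}{\Gamma\vdash x:t}\qquad
\frac{\mathsf k:A}{\Gamma\vdash\mathsf k:pA}\qquad
\frac{\Gamma\vdash e_1:p(s\to t)\quad\Gamma\vdash e_2:s'\quad s'\le p\cdot s\quad p\cdot t\le u}{\Gamma\vdash e_1e_2:u}$$
$$\frac{\Delta,x:s'\vdash e:t'\quad s'\sim_n s\quad t'\le\bullet^n\cdot t\quad\Gamma\le p\cdot\Delta\quad(\bullet^n\circ p)(s\to t)\le u}{\Gamma\vdash\lambda x.e:u}$$

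**Lemma 5.1 (Equivalence).** These rules derive the same judgements as $\lambda^{\mathsf W}$. The same holds for light derivations.

*Proof.* Each new rule is an old rule combined with [warp].

Conversely, unused declarations can be deleted in the new system, so all the old rules other than [warp] are admissible in it. Warping by $q$ is admissible by induction on $e$. For a variable we use transitivity of $\le$. For a constant there is nothing to prove. For an abstraction or an application we replace $p$ by $p\circ q$, and for an application we also warp both premises by $q$.

These transformations change no core and preserve lightness. ∎

### 5.2 Constraints

Fix a closed expression $e$. A syntax-directed derivation has the shape of $e$, so only its types and parameters are unknown. Neither $\le$ nor $p\cdot(-)$ changes a core. Hence the rules require the cores at certain places to be *equal*.

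Create a node for the core of each subexpression and variable, and for each core mentioned in a rule instance or in the type of an occurrence of a constant. Ignoring warps, solve the equations by unification without occur check [10]. If two constructors clash, $e$ is untypable. Otherwise we obtain a finite graph $H$ in polynomial time. We label its unconstrained nodes with $\mathsf{Nat}$.

Introduce an unknown warp for each edge of $H$, for the outermost warp of each type in a judgement, and for each parameter $p$ or $\bullet^n$. Treat $\mathrm{id}$ and $\bullet$ as unknowns with fixed values. The side conditions and the types of the constants become $O(|e|^2)$ constraints of three forms:
$$\text{(a) } X\ge Y\circ Z,\qquad\text{(b) } X\le Y\circ Z,\qquad\text{(c) } X(m)=Y(Z(m))\text{ whenever }Z(m)>0 .$$
An equation between unknowns is two constraints (a) with $Z=\mathrm{id}$. Form (c) expresses $\sim_n$, with $Z$ a parameter $\bullet^n$.

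Form (b) arises only from the final side conditions for application and abstraction, and from the types of $\mathsf{case}$ and $\mathsf{fix}$. In these four cases:

> (†) In a constraint (b), $Y$ is a parameter $\bullet^n$, the right edge of an arrow, or an edge of a sum.

**Lemma 5.2 (Soundness and Completeness of Constraints).** The expression $e$ is typable in $\lambda^{\mathsf W}$ iff there are a set $C$ of nodes and values in $\mathsf W$ for the unknowns such that:

1. The parameters $\bullet^n$ lie in $\mathsf L$ and all constraints hold. In a constraint that comes from a comparison $s\le t$ at a node of $C$, the larger side is first composed on the left with $\blacksquare$.
2. Each edge leaving a node of $C$ is constant on positive times, or is $\mathrm{id}$ and ends in $C$.
3. Each edge on a cycle is $\le\mathrm{id}$, and each cycle has an edge $\le\bullet$.
4. The outermost warp of the type of $e$, and all edges reachable from its node, map $\omega$ to $\omega$.

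Moreover, $e$ has a light derivation iff there is a solution with $C=\emptyset$ whose values respect Definition 2.4.

*Proof.* Given a solution, unfold $H$ from each node. The resulting cores have finitely many subtrees, and they are guarded by condition 3. No cycle consists of $\mathrm{id}$ edges, so condition 2 makes the cores at $C$ constant. Conditions 1 and 4 then give a derivation of a total type.

Conversely, a derivation assigns a core to each node that we created. Unification merges only nodes whose cores are equal, *warps included*. This is because it starts from equations that hold in the derivation, and equal cores have equal components. So each edge of $H$ receives a single warp.

Let $C$ consist of the unconstrained nodes and the nodes with constant cores. For a light derivation, let $C=\emptyset$ instead. Conditions 1, 2 and 4 hold by construction. Condition 3 holds because going round a cycle forever traces an infinite path in a guarded core. ∎

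### 5.3 Typability in NP

A monoid $\mathsf W$ is *definable* if $\mathsf W=\{p_a\mid a\in D\}$, where both $D\subseteq\mathbb N^k$ and the relation $\{(a,n,m)\mid m\le p_a(n)\}$ are definable in Presburger arithmetic. The monoid $\mathsf G$ is definable, using a tag and an exponent as parameters.

**Theorem 5.3 (Decidability).** For every definable monoid $\mathsf W$, typability in $\lambda^{\mathsf W}$ is in NP. A derivation can be computed whenever one exists.

*Proof.* Guess $C$, and guess a set of edges that meets every cycle, to be required to be $\le\bullet$.

The relation $m\le Y(Z(n))$ holds iff some finite $j\le Z(n)$ satisfies $m\le Y(j)$. So the conditions of Lemma 5.2 are a conjunction of polynomially many instances of finitely many fixed Presburger formulas in the parameters. By quantifier elimination, each of these formulas has a fixed existential equivalent.

Satisfiability of existential Presburger formulas is in NP [3], and a satisfying assignment describes a derivation. ∎

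### 5.4 Inference in Polynomial Time

**Theorem 5.4 (Feasible Inference).** There is a polynomial-time algorithm that finds a light derivation for a closed expression, or reports that there is none. The same holds for $\lambda^{\mathsf L}$, and hence for $\lambda^\bullet_\to$ without $\bullet^\infty$. Types are output as graphs, with exponents in binary.

*Proof.* **Placing the constant modality.** Call an unknown *pinned* if it is $\mathrm{id}$, $\bullet$, a parameter $\bullet^n$, an edge on a cycle, or an edge that is not the left edge of an arrow. In a light solution, the pinned unknowns lie in $\mathsf L$. For $\lambda^{\mathsf L}$, pin all the unknowns.

Build a directed graph on the unknowns, with arcs
$$Y\Rightarrow X\text{ and }Z\Rightarrow X\text{ for (a)},\qquad X\Rightarrow Z\text{ for (b)},\qquad X\Leftrightarrow Y\text{ for (c)}.$$
In a light solution, the property of having the form $\blacksquare\circ\bullet^a$ propagates along the arcs. For (b), this uses the fact that $Y$ is pinned, by (†). Call an unknown *free* if it is not pinned and has no path to a pinned unknown. Thus every light solution puts the non-free unknowns in $\mathsf L$.

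Suppose that the free unknowns equal $\blacksquare$ and the others lie in $\mathsf L$. Then the following constraints hold automatically.

- Constraints (a) with $X$ free, because $\blacksquare$ is the greatest warp.
- Constraints (b) with $Z$ free, because $\bullet^a\circ\blacksquare=\blacksquare$.
- Constraints (c) with $X$ free, because $Y$ is then free too.

By the choice of arcs, the remaining constraints mention no free unknown, and neither does condition 3 of Lemma 5.2. Condition 4 holds for all light warps. So a light solution exists iff the remaining constraints and condition 3 can be satisfied in $\mathsf L$.

**Finding the delays.** Write $X=\bullet^x$, $Y=\bullet^y$ and $Z=\bullet^z$. The three forms become
$$x\le y+z,\qquad x\ge y+z,\qquad x=y+z .$$
The exponent of $\mathrm{id}$ is $0$. The fixed unknown $\bullet$ occurs only as $Z$ in constraints (b), so we may allow it any exponent $\ge1$ without changing the possible values of the other unknowns.

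The non-negative rational solutions of this system are closed under addition. Using linear programming, find one solution, or fail if there is none. For each non-free edge, find also a solution that gives it an exponent $\ge1$, if there is one. Add up the solutions found and clear denominators.

The result is an integer solution that is positive on every edge on which some integer solution is positive. Condition 3 is therefore satisfiable iff the edges with exponent $0$ in this solution form no cycle. ∎

### 5.5 A Lower Bound

**Theorem 5.5 (Hardness).** Typability in $\lambda^{\mathsf W}$ is NP-hard for every monoid $\mathsf W\supseteq\mathsf G$. In particular, it is NP-complete for $\lambda^{\mathsf G}$.

*Proof.* Let $\varphi$ be a 3-CNF with $m$ clauses, in which the variables $\xi_1,\dots,\xi_k$ occur. Write $a;b$ for $\mathsf{natrec}\ b\ (\lambda yz.z)\ a$, which evaluates $a$ and then returns $b$.

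Represent the literal $\xi_i$ by $\lambda y.\,\mathsf{snd}(f_i\langle y,0\rangle)$, and $\neg\xi_i$ by $\lambda y.\,\mathsf{fst}(f_i\langle0,y\rangle)$. If the $j$th clause has literals $\ell_1,\ell_2,\ell_3$, let $c_j=\mathsf{fix}\,(\lambda y.\,\ell_1(\ell_2(\ell_3\,y)))$. Put
$$e_\varphi=\big(\lambda f_1\dots f_k.\ c_1;(\cdots;(c_m;0))\big)\ (\lambda z.z)\cdots(\lambda z.z).$$

**Satisfiable implies typable.** Fix a satisfying assignment. Give $f_i$ the type $\blacksquare(A_i\to A_i)$, where $A_i=\bullet\mathsf{Nat}\times\mathsf{Nat}$ if $\xi_i$ is true and $A_i=\mathsf{Nat}\times\bullet\mathsf{Nat}$ otherwise.

A true literal has type $\bullet\mathsf{Nat}\to\mathsf{Nat}$. The body of a false literal has type $\bullet\mathsf{Nat}$ when $y:\mathsf{Nat}$. Warping by $\blacksquare$ and using $\mathsf{Nat}\le\blacksquare\mathsf{Nat}\le\mathsf{Nat}$, we give it type $\mathsf{Nat}$. So a false literal has type $\mathsf{Nat}\to\mathsf{Nat}$, and by [→E] it also maps $\bullet\mathsf{Nat}$ to $\bullet\mathsf{Nat}$.

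Each clause has a true literal. Hence each $c_j$ has type $\mathsf{Nat}$, and so does $e_\varphi$.

**Typable implies satisfiable.** Fix a derivation of a total type for $e_\varphi$. The equations between cores force $e_\varphi$ and every $y$ to have core $\mathsf{Nat}$. They force the variable of the $i$th identity to have a core $B_i=p_i\mathsf{Nat}\times q_i\mathsf{Nat}$. The sets of times at which $p_i$ and $q_i$ are positive are upward closed, so one contains the other.

- If $p_i$ is positive whenever $q_i$ is, make $\xi_i$ false and put $J_i=\langle\mathsf{fst}\,z,\ \mathsf{fst}\,z;\mathsf{snd}\,z\rangle$.
- Otherwise, make $\xi_i$ true and put $J_i=\langle\mathsf{snd}\,z;\mathsf{fst}\,z,\ \mathsf{snd}\,z\rangle$.

In both cases the judgement $z:pB_i\vdash J_i:pB_i$ is valid for all $p$, directly from Definition 3.1. Use it in place of the axiom for $z$. By Theorem 3.3, the program $e'$ obtained by replacing the $i$th identity by $\lambda z.J_i$ evaluates to a numeral.

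In $e'$, every false literal denotes a strict function. If some clause were false, then its $c_j$ would denote $\bot$, and so would $e'$. Hence the assignment satisfies $\varphi$. ∎

## 6 Time Warps Cannot Be Inferred

We use deterministic two-counter machines, started with empty counters, with final labels *accept* and *reject*. They simulate Turing machines [11]. So, by the usual diagonal argument, no decidable set contains all the rejecting machines and none of the accepting ones.

**Theorem 6.1 (Inseparability).** From a two-counter machine $\mathcal M$ one can compute closed simply typed stream programs $P_1$ and $P_2$, of first and second order respectively, such that:

1. If $\mathcal M$ accepts, then neither program is productive.
2. If $\mathcal M$ rejects, then $\vdash P_1:S$ has a plain derivation in $\lambda^{\mathsf U}$, and $\vdash P_2:S$ has a plain derivation in $\lambda^{\mathsf R}$.

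**Corollary 6.2 (Undecidability).** Let $\mathsf W\supseteq\mathsf R$ be a monoid. Let $\mathcal T$ be either the set of typable expressions of $\lambda^{\mathsf W}$, or the set of erasures of closed Core $\lambda^*$ terms of type $\mathsf{Stream}\,\mathsf{Nat}$ with warps in $\mathsf W$.

Then no decidable set of productive programs contains $\mathcal T$. In particular, $\mathcal T$ is undecidable. If $\mathsf W\supseteq\mathsf U$, both claims hold already for first-order programs.

*Proof.* By Theorem 6.1 and Lemma 4.4, testing whether $P_2$ (or $P_1$) belongs to such a set would separate the rejecting machines from the accepting ones. The members of $\mathcal T$ are productive, by Theorem 3.4 and Lemma 4.3. ∎

The hypothesis $\mathsf W\supseteq\mathsf R$ is mild. The warps ${\uparrow}$ and $\underline1$ arise by division, as the greatest solutions of $p\circ\bullet\le\mathrm{id}$ and $p\circ\blacksquare\le\mathrm{id}$. Together with $\underline0$, $\bullet$ and $\blacksquare$, they generate the warps that vanish up to some time and are afterwards constant or of slope one. That monoid is definable, so Theorem 5.3 applies to it. But its closure under binary maxima is already $\mathsf R$.

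The rest of this section proves Theorem 6.1. The difficulty is that a warp bounds only the length of the prefix that a function reads. It cannot follow an exact position. We therefore apply each step of a machine to a position and later undo it, rounding down both times. A position returns to its starting point only if every step was exact, and a warp can detect this. The device comes from Schmitz and Zetzsche's work on pushdown vector addition systems [14].

### 6.1 Descending Machines

A *descending machine* has finitely many states and a table. For each state $\alpha$ and each $r\in\{1,\dots,30\}$, the table entry is *yes*, *no*, or a *move* $(\beta,c)$. In a move, $\beta$ is a state and $c$ is a rational with $0<c<1$ such that $30c$ and $cr$ are integers.

A configuration is a pair $(\alpha,v)$ with $v\ge1$. If $v=30m+r$, the machine gives the answer in entry $(\alpha,r)$, or moves to $(\beta,cv)$. Every run ends with an answer. Let $L_\alpha$ be the set of $v$ such that the run from $(\alpha,v)$ answers *yes*.

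A set $I$ of configurations is *safe* if it is closed under moves and contains no configuration whose entry is *yes*. It is *periodic* if membership of $(\alpha,v)$ depends only on $\alpha$ and on $v$ modulo a fixed number.

**Lemma 6.3 (Simulation).** From $\mathcal M$ one can compute a descending machine with states $g$ and $h$ such that:

1. If $\mathcal M$ accepts, then $L_g$ contains every $v\ge1$, and $L_h\ne\emptyset$.
2. If $\mathcal M$ rejects, then $L_g$ omits some $v\ge 1$, and some periodic safe set contains every $(h,v)$. In particular $L_h=\emptyset$.

*Proof.* Write $v=2^i3^j5^kw$ with $w$ coprime to $30$. We regard $i$ and $j$ as the counters and $k$ as fuel. The residue of $v$ modulo $30$ determines which of these are zero.

The machine has two parts, starting at $g$ and $h$. Each has one further state for each label of $\mathcal M$. The start state divides $v$ by $2$ or $3$ for as long as possible. It then divides by $5$ and enters the initial label. A non-final label executes its instruction and consumes one unit of fuel, so it multiplies $v$ by $2/5$, $3/5$, $1/10$, $1/15$ or $1/5$. In every move the denominator divides both $30$ and $v$, which gives the integrality conditions.

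The machine answers when it reaches a final label or needs fuel that it lacks. The $g$-part answers *no* exactly at *reject*. The $h$-part answers *yes* exactly at *accept*.

Every run from $g$ or $h$ simulates an initial segment of the computation of $\mathcal M$. If $\mathcal M$ halts after $N$ steps, the runs from $v=5^{N+1}$ simulate all of it. This proves item 1 and the first claim of item 2.

For the safe set, take all $(h,v)$, together with the configurations of the $h$-part whose label and counters occur in the computation of $\mathcal M$. These counters are at most $N$, so $6^{N+1}$ is a period. ∎

### 6.2 Stream Combinators

All derivations below are plain. Put $F(d)=dS\to S$. A function of this type needs $d(n)$ input elements to produce $n$ output elements. The rules [warp] and [→E] give:
$$\text{if }\ \Delta\vdash e:S,\quad\Gamma\le d\cdot\Delta\quad\text{and}\quad\Gamma\vdash f:F(d),\quad\text{then}\quad\Gamma\vdash f\,e:S.\tag{6.1}$$

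Let $\mathsf{sh}=\lambda x.\langle0,x\rangle$, of type $F(\bullet)$. Let $\mathsf{tl}=\lambda x.\,\mathsf{snd}\,x$, which has type $F({\uparrow})$ because $\bullet\circ{\uparrow}=\mathrm{id}$. We number positions from $1$ and write $e[v]=\mathsf{fst}(\mathsf{tl}^{v-1}e)$. Equations between programs refer to the Scott model.

Define
$$\mathsf{mux}=\mathsf{fix}\,\big(\lambda w\,y_1\dots y_{30}.\ \langle\mathsf{fst}\,y_1,\ w\,(\mathsf{tl}\,y_2)\cdots(\mathsf{tl}\,y_{30})\,(\mathsf{tl}\,y_1)\rangle\big).$$
Then $(\mathsf{mux}\ y_1\cdots y_{30})[30m+r]=y_r[30m+r]$.

This program has type $\Phi=S\to\dots\to S$. Indeed, the recursive call has type $S$ when $w:\Phi$ and $y_i:{\uparrow}S$. Warping by $\bullet$, it has type $\bullet S$ when $w:\bullet\Phi$ and $y_i:S$.

**Lemma 6.4 (Moving Positions).** For positive integers $a,r,b,k$ there is a closed first-order program $T=T^{a,r}_{b,k}$ such that
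$$(T\,x)[am+r]=x[bm+k]\qquad\text{for all }m\ge0 .$$
Let $\mathsf W\supseteq\mathsf R$, and let $d\in\mathsf W$ satisfy $d(r)\ge k$ and $d(v+a)\ge d(v)+b$ for all $v\ge r$. Then $\vdash T:F(d)$ in $\lambda^{\mathsf W}$.

*Proof.* Define
$$e_0=w\,(\mathsf{tl}^bx),\qquad e_{j+1}=\langle x[k],e_j\rangle,\qquad U=\mathsf{fix}\,(\lambda wx.\,e_a),\qquad T=\lambda x.\,\mathsf{sh}^{r-1}(U\,x).$$
By induction on $m$ we have $(Ux)[am+1]=x[bm+k]$, and the equation for $T$ follows.

For the typing, put $d'=d\circ{\uparrow}^{r-1}$ and $p_j=d'\circ{\uparrow}^{a-j}$ for $0\le j\le a$.

First, $x:{\uparrow}^{k-1}S\vdash x[k]:\mathsf{Nat}$. Warping by $\underline1$ and using $\underline1\,\mathsf{Nat}\le\mathsf{Nat}$, we get
$$x:({\uparrow}^{k-1}\circ\underline1)S\vdash x[k]:\mathsf{Nat}.$$
This warp has value $k$ at positive times, and $p_j(n)\ge d(r)\ge k$ for $n\ge1$. Hence $x:p_jS\vdash x[k]:\mathsf{Nat}$ for every $j$.

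Next we show by induction on $j\le a$ that
$$w:\bullet^jF(d'),\ x:p_jS\ \vdash\ e_j:S .$$
For $j=0$ this follows from (6.1), since the hypothesis on $d$ gives ${\uparrow}^b\circ d'\le p_0$. For the step, warp by $\bullet$, use $p_j\circ\bullet\le p_{j+1}$, and form the pair.

Since $a\ge1$ and $p_a=d'$, we obtain $U:F(d')$. Finally, (6.1) and $d'\circ\bullet^{r-1}\le d$ give $T:F(d)$. ∎

### 6.3 From Machines to Programs

Given a descending machine, define one function for each state by
$$f_\alpha\,x=\mathsf{mux}\ B_{\alpha,1}\cdots B_{\alpha,30},$$
where
$$B_{\alpha,r}=\begin{cases}
T^{30,r}_{30,r}\,x&\text{if entry }(\alpha,r)\text{ is yes},\\[2pt]
\mathsf{sh}\,x&\text{if it is no},\\[2pt]
T^{30,r}_{30c,cr}\big(f_\beta\,(T^{30c,cr}_{30,r}\,x)\big)&\text{if it is a move }(\beta,c).
\end{cases}$$
Formally, the $f_\alpha$ are the projections of one tuple $\mathsf{fix}\,(\lambda z.\langle\dots\rangle)$. Inside the tuple, $f_\beta$ stands for a projection of $z$.

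We say that $f$ *keeps* $v$ if $(f\,x)[v]=x[v]$ for all $x$.

**Lemma 6.5 (Execution).** If $v\in L_\alpha$, then $f_\alpha$ keeps $v$.

*Proof.* By induction on $v=30m+r$. We have $(f_\alpha x)[v]=B_{\alpha,r}[v]$. If the entry is *yes*, this equals $x[v]$. Otherwise the entry is a move with $cv\in L_\beta$, and
$$B_{\alpha,r}[v]=\big(f_\beta(T^{30c,cr}_{30,r}x)\big)[cv]=(T^{30c,cr}_{30,r}x)[cv]=x[v].\qquad∎$$

**Lemma 6.6 (Typing from a Safe Set).** Let $I$ be safe and let $1\le K\le\omega$. Define warps by
$$d_\alpha(v)=\begin{cases}v-1&\text{if }v\le K\text{ and }(\alpha,v)\in I,\\ v&\text{if }v\le K\text{ and }(\alpha,v)\notin I,\\ \omega&\text{if }v>K.\end{cases}$$
If $K$ is finite, then $\vdash f_\alpha:F(d_\alpha)$ in $\lambda^{\mathsf R}$ for all $\alpha$. If $K=\omega$ and $I$ is periodic, the same holds in $\lambda^{\mathsf U}$.

*Proof.* Let $\Pi$ be the product of the types $F(d_\alpha)$. Given the type of $\mathsf{mux}$, it suffices to derive
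$$z:\bullet\Pi,\ x:d_\alpha S\ \vdash\ B_{\alpha,r}:S\tag{6.2}$$
for each entry. Fix $\alpha$ and $r$. For a real number $y$, let $\lfloor y\rfloor_r$ be the largest number $30m+r\le y$ with $m\ge0$, or $0$ if there is none. The warps defined below are regular if $K$ is finite, and ultimately periodic otherwise.

*The entry is no.* Then (6.2) follows from $\bullet\le d_\alpha$.

*The entry is yes.* Put $\sigma(v)=\lfloor v\rfloor_r$ for $v\le K$, and $\sigma(v)=\omega$ for $v>K$. Lemma 6.4 gives $T^{30,r}_{30,r}:F(\sigma)$. For $v\le K$ we have $\sigma(v)\le v$. Equality means that $v$ has residue $r$, and then $(\alpha,v)\notin I$ by safety. So $\sigma\le d_\alpha$, which gives (6.2).

*The entry is a move $(\beta,c)$.* Define
$$\tau(v)=c\lfloor v\rfloor_r,\qquad\tau'(v)=\lfloor v/c\rfloor_r\qquad\text{for }v\le K,$$
and put $\tau(v)=v-1$ and $\tau'(v)=\omega$ for $v>K$. Since $c<1$ and $\tau$ takes integer values, we have $\tau\le\bullet$. Both maps are monotone.

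Lemma 6.4 gives $T^{30,r}_{30c,cr}:F(\tau)$ and $T^{30c,cr}_{30,r}:F(\tau')$. Its hypotheses hold with equality at arguments up to $K$. Beyond $K$ they are trivial for $\tau'$. For $\tau$ they follow from $r-1\ge cr$ and $\tau(v+30)=v+29\ge\tau(v)+30$.

Three uses of (6.1) now give
$$z:\tau\Pi,\ \ x:(\tau'\circ d_\beta\circ\tau)S\ \vdash\ B_{\alpha,r}:S .$$
As $\tau\le\bullet$, it remains to show that $\tau'\circ d_\beta\circ\tau\le d_\alpha$. This is trivial beyond $K$. For $1\le v\le K$,
$$\tau'(d_\beta(\tau(v)))\ \le\ \tau'(\tau(v))\ =\ \lfloor v\rfloor_r\ \le\ v .$$
Suppose that $(\alpha,v)\in I$. If $\lfloor v\rfloor_r<v$, the last inequality is strict. Otherwise $(\alpha,v)$ moves to $(\beta,cv)$, which lies in $I$. Then $d_\beta(cv)=cv-1$ and $\tau'(cv-1)<v$. In both cases the left side is at most $v-1$. ∎

### 6.4 Proof of Theorem 6.1

Take the machine of Lemma 6.3. We use the following observation. If $f$ keeps $v$, then every iterate $f^n(\bot)$ has $\bot$ at position $v$, and so does the least fixed point of $f$.

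**The first-order program.** Let
$$P_1=\mathsf{fix}\,(\lambda x.\,f_h\,x).$$
If $\mathcal M$ accepts, then $f_h$ keeps some position by Lemma 6.5, so $P_1$ is not productive.

If $\mathcal M$ rejects, apply Lemma 6.6 with $K=\omega$ to the periodic safe set of Lemma 6.3. Then $d_h=\bullet$. So $f_h:\bullet S\to S$, and $\vdash P_1:S$ in $\lambda^{\mathsf U}$.

**The second-order program.** A finite $K$ gives information about finitely many positions only. We therefore bring each position to the front in turn, passing through $f_g$ at every step. Write $\mathcal N(f)$ for $\lambda x.\,f_g(\mathsf{tl}(f(\mathsf{sh}\,x)))$, and let
$$P_2=\mathsf{fix}\,\Big(\lambda w\,f.\ \big\langle(\lambda y.\,\mathsf{fst}\,y)\,(\mathsf{fix}\,(\lambda x.\,f\,x)),\ \ w\ \mathcal N(f)\big\rangle\Big)\ f_h .$$
Then $P_2[i+1]$ is the first element of the least fixed point of $\mathcal N^i(f_h)$.

Suppose that $\mathcal M$ accepts. Then $f_g$ keeps every position. So if $f$ keeps $v+1$, then
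$$(\mathcal N(f)\,x)[v]=(f(\mathsf{sh}\,x))[v+1]=(\mathsf{sh}\,x)[v+1]=x[v],$$
that is, $\mathcal N(f)$ keeps $v$. Choose $i$ with $i+1\in L_h$. Then $\mathcal N^i(f_h)$ keeps $1$, and so $P_2[i+1]=\bot$.

Suppose that $\mathcal M$ rejects. Choose a positive integer $K\notin L_g$. Apply Lemma 6.6 with this $K$ to the safe set of all configurations whose run answers *no*. Put $d=d_h$. For $1\le v\le K$ we then have
$$d(v)=v-1\qquad\text{and}\qquad d_g(v)\le\min(v,K-1).$$
We claim that
$$\bullet\circ d\circ{\uparrow}\circ d_g\le d.\tag{6.3}$$
This is trivial beyond $K$. For $1\le v\le K$, put $n=d_g(v)$. If $n=0$, the left side is $0$. Otherwise $n+1\le K$, so the left side is $d(n+1)-1=n-1\le v-1$.

Now work in the context $f:\blacksquare F(d)$, which can be kept across every warp. We type the two components of the pair.

- *The head.* Warp $x:dS\vdash f\,x:S$ by $\underline1$. Since $d\circ\underline1=\underline0$, we get $x:\underline0S\vdash f\,x:\underline1S$. As $\bullet\cdot(\underline1S)\le\underline0S$, it follows that $\mathsf{fix}\,(\lambda x.f\,x):\underline1S$. The function $\lambda y.\,\mathsf{fst}\,y$ has type $\underline1S\to\mathsf{Nat}$, so the head has type $\mathsf{Nat}$.
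- *The tail.* By (6.1) and (6.3), $\mathcal N(f)$ has type $F(d)$. Warping by $\blacksquare$, it has type $\blacksquare F(d)$. Put $\Psi=\blacksquare F(d)\to S$. Then $w\,\mathcal N(f)$ has type $S$ when $w:\Psi$, and so it has type $\bullet S$ when $w:\bullet\Psi$.

Hence the outer fixed point has type $\Psi$. The closed program $f_h$ has type $F(d)$, and therefore $\blacksquare F(d)$. So $\vdash P_2:S$ in $\lambda^{\mathsf R}$. ∎

## 7 Related Work

The closest work is Severi's [15]. We take from it the silent treatment of the modality, the form of the arrow rules, and the plan of combining unification with arithmetic. Her algorithm branches during unification and describes all the types of an expression. Ours unifies the cores first and then looks for one derivation. Solving modal constraints over the rationals and scaling the result is a technique used by Baillot and Terui for elementary affine logic [2]. For Nakano's original system, Rowe gives a sound but incomplete algorithm [13].

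Warps, their action on types and the rule $\mathsf{Nat}\le\blacksquare\mathsf{Nat}$ are taken from Guatto [9]. Constant types come from [5], which builds on the clock quantifiers of Atkey and McBride [1]. Van Gool, Guatto, Metcalfe and Santschi [8] decide whether an equation holds for all warps. Inference asks instead whether suitable warps exist.

Productivity itself is undecidable. Endrullis, Grabmayer and Hendriks [6] prove this for a small class of stream specifications by encoding Fractran in stream positions, and our use of residue classes is in the same spirit. Such results do not rule out decidable criteria that are sound but incomplete, or exact criteria for restricted formats [7]. Corollary 6.2 shows that no decidable sound criterion can cover time warps.

Our proof borrows from Schmitz and Zetzsche [14] the idea of checking weak multiplications and divisions by reversing them. We add the descending machines, which make the recursion guarded, and the construction of typings with finitely presented warps from a rejecting run.

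Cerda and Dal Lago [4] characterise hereditary head normalisation by tropically graded intersection types. Since the characterisation is exact, typability there is undecidable.

## 8 Conclusions and Future Work

The delay and the constant modality can both be left to the compiler, and a fragment with acausal functions can be inferred in polynomial time. General time warps cannot be left to the compiler. A terminating implementation must ask for annotations or reject some typable programs, whichever sound criterion it uses.

Three questions remain open.

1. Theorem 5.5 concerns exact typability. Is there a polynomial-time criterion for productivity that accepts all the typable programs of $\lambda^{\mathsf G}$?
2. Our algorithms rely on comparisons that leave cores unchanged. Does Theorem 5.3 survive the addition of subtyping under type constructors?
3. Is inference decidable for silent clock quantifiers, with no bound on the number of clocks?

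## Appendix A. Proof of Theorem 3.3

By Lemma 3.2(2), it suffices to check each conclusion at finite times $i\ge1$. Let $\rho$ satisfy its context at time $i$. We use Lemma 3.2 throughout. The rule [axiom] is immediate.

**Rule [warp].** Since $\Gamma\le p\cdot\Delta$, the substitution $\rho$ satisfies $\Delta$ at time $p(i)$. Hence $e\rho\in[s]_{p(i)}=[p\cdot s]_i\subseteq[t]_i$.

**Rule [→E].** For each finite $m\le p(i)$ we have $e_1\rho\in[s\to t]_m$ and $e_2\rho\in[s]_m$, and so $(e_1e_2)\rho\in[t]_m$. Therefore $(e_1e_2)\rho\in[t]_{p(i)}$, whether $p(i)$ is finite or not.

**Rule [→I].** If $i\le n$, there is nothing to prove. Otherwise let $1\le m\le i-n$ and $a\in[s]_m$. Since $s'\sim_n s$, we have $a\in[s']_{m+n}$. Also $\rho$ satisfies $\Gamma$ at time $m+n\le i$. The premise gives
$$e\rho[a/x]\in[\bullet^n\cdot t]_{m+n}=[t]_m .$$
The expression $(\lambda x.e)\rho\ a$ reduces to this one, so $(\lambda x.e)\rho\in[s\to t]_{i-n}$.

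**Rule [const].** Partially applied constants are functions. By Lemma 3.2(1), it is enough to supply all the arguments at one finite time $m\ge1$ and to check the result at that time.

- For $0$, $\mathsf{succ}$, $\mathsf{pair}$, $\mathsf{inl}$ and $\mathsf{inr}$, this follows from Definition 3.1 and Lemma 3.2(3). For $\mathsf{abort}$ there is no possible argument.
- For the projections, $p\ge\mathrm{id}$ gives $[p(s\times t)]_m\subseteq[s\times t]_m$.
- For $\mathsf{natrec}$, the last argument evaluates to a numeral, and we use induction on that numeral.
- For $\mathsf{case}$, we have $p(m)\ge1$. So the first argument evaluates to an injection, say $\mathsf{inl}\,a$, with $a\in[s]_{p(m)}=[p\cdot s]_m$. When $p(m)=\omega$, this uses the fact that evaluation is deterministic. The whole expression reduces to the first branch applied to $a$, which lies in $[u]_m$.
- For $\mathsf{fix}$, let $f\in[s\to t]_m$. We show that $\mathsf{fix}\,f\in[t]_j$ by induction on $j\le m$. The case $j=0$ is trivial. For $j\ge1$ we have $\mathsf{fix}\,f\in[t]_{j-1}=[\bullet\cdot t]_j\subseteq[s]_j$. Hence $f(\mathsf{fix}\,f)\in[t]_j$, and so $\mathsf{fix}\,f\in[t]_j$.

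No step uses the fact that a member of a product type evaluates to a pair, so the proof also applies to the lax interpretation. ∎
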